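\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Multistep LIL algorithms of any order for ODEs\\ and their sharp convergence barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danca proved that the LIL multistep method converges when it has at most five steps. We show that it converges exactly when it has at most six, and that longer backward differences give convergent LIL formulas of every order. The main result is that the highest degree of exactness of a convergent $m$-step LIL formula is asymptotic to $\sqrt{2m\log m}$. The same law holds for the order of backward differentiation formulas with additional back values, which extends Cryer's barrier to stencils of arbitrary length. If time stability on the negative real axis, or in any fixed sector smaller than the left half-plane, is required, the highest degree is of exact order $\sqrt m$.
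\end{abstract}

\noindent\textbf{AMS} subject classification: 65L06, 65L20, 30C15.

\section{Introduction}

We consider the initial value problem
\begin{equation}\label{ivp}
\dot x=f(t,x),\qquad x(t_0)=x_0,\qquad t\in[t_0,T],
\end{equation}
with $f$ smooth and Lipschitz in $x$, and linear $m$-step formulas with real coefficients,
\begin{equation}\label{lmm}
\sum_{i=0}^m\alpha_i x_{k-i}=h\sum_{i=0}^m\beta_i f_{k-i},\qquad f_k=f(t_k,x_k),\quad t_k=t_0+kh .
\end{equation}

The LIL (Local Iterative Linearization) method, which Danca \cite{Danca} credits to Colo\c{s}i, integrates \eqref{ivp} over $[t_k-h/2,t_k+h/2]$. Both integrals are replaced by backward formulas that are exact for polynomials of degree $p$. Danca took $m=p$ and proved convergence for $m\le5$. We ask which degrees $p$ a convergent LIL formula can have, and how many steps they cost.

The same question arises for BDF-like formulas, whose right-hand side is just $hf_k$. For $m=p$, Cryer \cite{Cryer} showed that they converge exactly when $m\le6$; see also \cite{HW}. Formulas with $m=p+2$ were studied by Skelboe and Christensen \cite{SC}, and longer second-order formulas have recently been optimized in \cite{Ferrari,JLK}. Higher orders can be reached by leaving these classes: there is a stable weighted seven-step method \cite{ACY}, and there are $A(\vartheta)$-stable multistep methods of every order \cite{GS}. Within either class, we know of no earlier determination of the growth of the attainable order. Dahlquist's general bound \cite{D56} is $m+2$.

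We prove that, in both classes, the highest degree of a convergent $m$-step formula is
\[
(1+o(1))\sqrt{2m\log m}.
\]
Equivalently, degree $p$ requires, and can be obtained with, $(1+o(1))\,p^2/(4\log p)$ steps.

Sect.~2 derives the formulas. Sect.~3 settles the case $m=p$ (Theorem~\ref{six}) and proves the main result (Theorem~\ref{main}). Sect.~4 treats time stability. Sect.~5 gives an explicit formula of degree seven and applies the result to shifted methods. The Appendix contains the Routh tests that are used.

\section{Deduction of the extended LIL formulas}

We call \eqref{lmm} a \emph{LIL formula of degree $p\ge1$} if
\begin{equation}\label{exact}
\sum_{i=0}^m\alpha_iP(-i)=\int_{-1/2}^{1/2}P'(s)\,ds,\qquad
\sum_{i=0}^m\beta_iP(-i)=\int_{-1/2}^{1/2}P(s)\,ds
\end{equation}
for all polynomials $P$ of degree at most $p$. For $m=p$ these conditions determine the coefficients and give the method of \cite{Danca}. We call \eqref{lmm} a \emph{BDF-like formula of degree $p$} if its right-hand side is $hf_k$ and $\sum\alpha_iP(-i)=P'(0)$ for the same $P$. The latter condition says precisely that the order is at least $p$.

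Put $\alpha(z)=\sum\alpha_iz^i$, $\beta(z)=\sum\beta_iz^i$ and, throughout the paper, $z=e^{-w}$. Expanding $e^{ws}$ in powers of $w$ turns \eqref{exact} into
\[
\alpha(z)=2\sinh\frac w2+O(w^{p+1}),\qquad \beta(z)=\frac2w\sinh\frac w2+O(w^{p+1}).
\]
Thus in both classes $\alpha(z)=(1-z)\gamma(z)$ with $\deg\gamma\le m-1$, and the conditions are
\begin{equation}\label{contact}
\gamma(z)-F(z)=O\big((1-z)^p\big)\qquad(z\to1)
\end{equation}
and $\beta-B=O((1-z)^{p+1})$. Here $B(z)=(1-z)F(z)/w$ and
\[
F(z)=z^{-1/2}\quad\text{(LIL)},\qquad\qquad F(z)=\frac{\log z}{z-1},\ \ \beta=B=1\quad\text{(BDF-like)}.
\]

We call a function $F$ on $\mathbb C\setminus(-\infty,0]$ \emph{admissible} if
\begin{equation}\label{adm}
F(1)=1,\qquad \frac{F'(z)}{F(z)}=-\int\frac{d\mu(s)}{z+s},
\end{equation}
where $\mu$ is a finite measure of constant sign on $[0,\infty)$ whose support contains $0$. Both functions above are admissible. For $z^{-1/2}$, the measure is a point mass $1/2$ at $0$. For the second function, $F'/F=1/(z\log z)-1/(z-1)$ is $O(1/|z|)$ at infinity and $o(1/|z|)$ at $0$. Cauchy's formula on a keyhole contour then gives \eqref{adm} with $d\mu=ds/(s(\pi^2+\log^2s))$, a measure of mass $1$.

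\section{The convergence}

\subsection{Consistency and errors}

A formula of degree $p$ satisfies $\alpha(z)-w\beta(z)=O(w^{p+1})$, so its order is at least $p$. By Dahlquist's theorem \cite{D56}, it converges if and only if $\alpha$ has no zeros in the open unit disc $\D$ and its zeros on the unit circle are simple. In that case starting errors $O(h^p)$ give a global error $O(h^p)$.

Since $\gamma(1)=1$, it is necessary for convergence that $\gamma$ have no zeros in $\D$, and sufficient that it have none in $\overline\D$. The condition on $\beta$ is met, for any $m\ge p$, by a Taylor polynomial of $B$. Everything therefore reduces to finding zero-free solutions of \eqref{contact}.

\subsection{Stability of the original formulas}

\begin{theorem}\label{six}
The LIL formula with $p=m$ is convergent if and only if $m\le6$.
\end{theorem}

\begin{proof}
The cases $m\le7$ follow from the Appendix. For $m\ge8$ we use an integral representation, in the spirit of \cite{HW}. With $u=1-z$ and $c_j=4^{-j}\binom{2j}{j}$ we have $\gamma=\sum_{j<m}c_ju^j$. The $u$-derivative of $(1-u)^{1/2}\gamma$ is $-mc_mu^{m-1}(1-u)^{-1/2}$. Hence
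\[
(1-u)^{1/2}\gamma=1-c_mu^mA(u),\qquad A(u)=m\int_0^1s^{m-1}(1-su)^{-1/2}ds .
\]
Let $u=re^{i\theta}$ with $0\le r\le\sqrt2$ and $\pi/m\le\theta\le2\pi/m$. Since $r\le2\cos\theta$, the factor $(1-su)^{-1/2}$ has modulus at least $1$ and argument in $[0,\pi/2)$. So $|A|\ge1/\sqrt2$ and $0\le\arg A<\pi/2$.

The function $c_mr^m|A|-1$ is negative for $r=0$. It is positive for $r=\sqrt2$, because $c_m\ge1/(2\sqrt m)$. The function $m\theta+\arg A-2\pi$ is negative for $\theta=\pi/m$ and nonnegative for $\theta=2\pi/m$. By the Poincar\'e--Miranda theorem the two functions have a common zero. At that point $\gamma=0$ and $0<r<2\cos\theta$, so $|z|<1$.
\end{proof}

\subsection{Stability of long formulas: the barrier}

From now on $C$ and $c$ denote positive constants, independent of $n$, which may change from line to line. Estimates are meant for large $n$. For real $a\neq0$ put
\begin{equation}\label{E}
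E_a(z)=\Big(\frac{1-z}{e^a-e^{-a}z}\Big)^p,\qquad\text{so that}\qquad
|E_a(z)|^{-2/p}=1+\frac{(1-e^{-2a})(e^{2a}-|z|^2)}{|1-z|^2}.
\end{equation}
We shall have $p\to\infty$ and $p/n\to0$, and we use the scaling
\[
w=\frac pn\,\tau,\qquad a=\frac{\kappa p}{2n}\qquad(\kappa>0\text{ fixed}).
\]
Since $E_{\pm a}=\big(\sinh\frac w2/\sinh(\frac w2\pm a)\big)^p$, we have, uniformly for bounded $\tau$,
\begin{equation}\label{Escale}
|E_{\pm a}|=|1\pm\kappa/\tau|^{-p}e^{o(p)}.
\end{equation}
Write $K=E_{-a}$. By \eqref{E}, $|K|\le1$ when $|z|\ge e^{-a}$, that is, when $\re\tau\le\kappa/2$. Also, locally uniformly for real $z\in(-1,1)$,
\begin{equation}\label{Kreal}
K(z)=\exp\Big(pa\Big(\frac{1+z}{1-z}+o(1)\Big)\Big).
\end{equation}

If $\deg\gamma\le n$ and $\gamma$ has no zeros in $\D$, then $H=z\gamma'/\gamma$ satisfies $\re H\le n/2$ in $\D$. Hence $|H|\le|n-H|$, and with the Schwarz lemma we get
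\begin{equation}\label{H}
\frac1{|n-H|}\le\frac2n,\qquad \frac{|\gamma'/\gamma|}{|n-H|}\le1\qquad\text{in }\D .
\end{equation}

The next lemma shows that such a polynomial, if it satisfies \eqref{contact}, is exponentially close to $F$ at distance about $p/n$ from $1$. No bound on its coefficients is assumed.

\begin{lemma}\label{rigid}
For each $\kappa\in(0,1)$ there are $R>2$ and $c>0$ with the following property. Let $F$ be analytic near $1$ with $F(1)=1$. Consider a sequence of triples $(n,p,\gamma)$ with $p\to\infty$ and $p/n\to0$, where $\gamma$ has degree at most $n$, has no zeros in $\D$ and satisfies \eqref{contact}. Then eventually
\[
(1+|K|)\Big(|\gamma-F|+\frac{|\gamma'-F'|}{n}\Big)\le e^{-cp}
\quad\text{on the arc }\ \mathcal A=\{|\tau|=R,\ \re\tau\ge\kappa/2\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a bound at scale $1/n$.} This step follows Sz\'asz \cite{Szasz}. Write $\gamma=\prod(1-\lambda_i(1-z))$, where $\lambda_i=1/(1-z_i)$ and the $z_i$ are the zeros. Then $\re\lambda_i\le1/2$. The sums $\sum\lambda_i$ and $\sum\lambda_i^2$ are fixed by $F$ once $p\ge3$. Therefore $\sum|\re\lambda_i|\le n+C$ and
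\[
\sum|\lambda_i|^2=2\sum(\re\lambda_i)^2-\re\sum\lambda_i^2\le Cn^2 .
\]
Put $g(w)=\gamma(e^{-w})$. The inequality $|1-x|\le\exp(-\re x+|x|^2/2)$ gives $|g|\le C$ for $|w|\le1/n$.

\emph{Step 2: a bound at scale $p/n$.} Let $r$ be the largest number not exceeding $p/(2n)$ such that $|g|\le e^p$ for $|w|\le r$. By Step 1, $r\ge1/n$. The Schwarz lemma gives $|g(w)-F(e^{-w})|\le(e^p+2)3^{-p}$ for $|w|\le r/3$. By Cauchy's estimate, $H=-g'/g=o(n)$ for $|w|\le r/4$.

The functions $H/(n-H)$ of the variable $\zeta=w/r$ are bounded by $1$ in $\re\zeta>0$, and they tend to $0$ on an open subset. By Vitali's theorem they tend to $0$ locally uniformly, and so does $H/n$. Integrating from $\zeta=1/5$, we find $\log|g(r\zeta)|=o(nr)=o(p)$ locally uniformly in $\re\zeta>0$.

The derivative of $\log|g|$ with respect to $\re w$ is $-\re H\ge-n/2$. For $\re\zeta\ge0$ and $\eta>0$ this gives
\[
\log|g(r\zeta)|\le\log|g(r(\zeta+\eta))|+\eta p/4 .
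\]
As $\eta$ is arbitrary, the upper bound $o(p)$ holds up to the imaginary axis. For $|z|\ge1$ we have $|z-z_i|\le|1-\bar zz_i|$, and so $|\gamma(z)|\le|z|^n|\gamma(1/\bar z)|$. Altogether, for each fixed $M$,
\begin{equation}\label{growth}
\log|g(w)|\le n\max(0,-\re w)+o(p)\qquad(|w|\le Mr).
\end{equation}
On $|w|\le r$ the right side is at most $p/2+o(p)$. The maximality of $r$ now forces $r=p/(2n)$ eventually.

\emph{Step 3: comparison.} In the plane slit along $\{iy:\ y\in\mathbb R,\ |y|\ge2\}$, take the principal square root and put
\[
v(\tau)=\re\Big(\sqrt{1+\tau^2/4}-\frac\tau2\Big)+\log\bigg|\frac{\tau/2}{1+\sqrt{1+\tau^2/4}}\bigg| .
\]
(Up to a linear term this is the exponent in Kapteyn's inequality for Bessel functions. For related bounds on polynomials with a prescribed zero, see \cite{LSV}.) The function $v-\log|\tau|$ is harmonic, $v$ has boundary value $0$ on the slits, and $v(-\tau)=v(\tau)+\re\tau$. Moreover
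\begin{equation}\label{vinf}
v(\tau)=-\re(1/\tau)+O(|\tau|^{-3})\qquad(\tau\to\infty,\ \re\tau\ge0).
\end{equation}
By \eqref{contact}, $p^{-1}\log|\gamma-F|-v$ is subharmonic in the slit disc $|\tau|<M$, including at $0$. By \eqref{growth} it is at most $C/M+o(1)$ on the boundary. Since $M$ is arbitrary, $|\gamma-F|\le e^{p(v+o(1))}$ locally uniformly in $\tau$. Cauchy's estimate on discs of $\tau$-radius $1/p$ gives the same bound for $|\gamma'-F'|/n$ on $\mathcal A$.

On $\mathcal A$ put $\xi=\re\tau\in[\kappa/2,R]$. Then
\[
v\le-\frac{\xi}{R^2}\Big(1-\frac{C}{\kappa R}\Big),\qquad
\log\Big|1-\frac\kappa\tau\Big|\ge\frac12\log\Big(1-\frac{2\kappa\xi}{R^2}\Big)\ge-\frac{\xi}{R^2}\cdot\frac{\kappa}{1-2/R}.
\]
As $\kappa<1$, a large $R$ makes $v<\min(0,\log|1-\kappa/\tau|)$ on the compact arc $\mathcal A$. The claim follows from \eqref{Escale}.
\end{proof}

\begin{proposition}\label{upper}
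Let $F$ be admissible, $\lambda>1$ and $p=\lfloor\sqrt{2\lambda n\log n}\rfloor$. For large $n$, every real polynomial of degree at most $n$ that satisfies \eqref{contact} has a zero in $\D$.
\end{proposition}

\begin{proof}
Suppose that zero-free solutions $\gamma$ exist for infinitely many $n$. Choose $\kappa\in(0,1)$ and $s_0\in(0,1/2]$ with $\kappa\lambda(1-s_0)/(1+s_0)>1$, and take $R$ from Lemma~\ref{rigid}. Put
\[
\Omega=\D\setminus\{e^{-w}:|w|\le Rp/n\},\qquad Q(z)=\frac{(1+z)K(z)}{n-H(z)} .
\]
The pole of $K$ lies outside $\overline\Omega$. By \eqref{H}, the rational functions $Q$ and $Q\gamma'/\gamma$ are therefore analytic on $\overline\Omega$. For $|z|=1$ and $s\ge0$ we have $|1+z|\le2|z+s|$. So we may use Fubini's theorem in \eqref{adm}, and the residue theorem gives
\begin{equation}\label{res}
\frac1{2\pi i}\int_{\partial\Omega}Q\Big(\frac{\gamma'}\gamma-\frac{F'}F\Big)dz=\int_{[0,1)}Q(-s)\,d\mu(s).
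\end{equation}

The left side is bounded. Indeed, on $\mathcal A$ the integrand tends to $0$ by Lemma~\ref{rigid} and \eqref{H}. On the rest of $\partial\Omega$ we have $|K|\le1$ and $|(1+z)F'/F|\le C$, and \eqref{H} applies again.

On the right side, $Q(-s)>0$ for $0\le s<1$. For $s\le s_0$ we have $|H(-s)|\le ns/(1-s)\le n$, so $Q(-s)\ge K(-s)/(4n)$. Since $pa=(\kappa\lambda+o(1))\log n$, formula \eqref{Kreal} shows that this tends to infinity uniformly on $[0,s_0]$. The measure $\mu$ has constant sign and $\mu([0,s_0])\ne0$, so the right side of \eqref{res} is unbounded. This is a contradiction.
\end{proof}

\subsection{Stability of long formulas: attaining the barrier}

Write $\|P\|=\max_{[0,n]}|P|$. We use the theorem of Coppersmith and Rivlin \cite{CR}: there are absolute constants $C_1,C_2$ such that
\begin{equation}\label{CR}
\|P\|\le C_1e^{C_2p^2/n}\max_{j=0,\dots,n}|P(j)|\qquad(\deg P\le p\le n).
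\end{equation}
We also need a bound for the tail of a generating function.

\begin{lemma}\label{kernel}
Let $0<J<n$ be integers with $\omega:=p/\sqrt{J(n-J)}\le1$, and let $\deg P<p$. The series $S(w)=\sum_{j\ge J}P(j)e^{jw}$ continues from $\re w<0$ to a function analytic in $|w|<2\pi$, except for a pole of order at most $p$ at $0$. With an absolute constant $C$,
\[
|S(w)|\le Cn^2\|P\|\,e^{J\re w}\qquad(\omega\le|w|\le4).
\]
\end{lemma}

\begin{proof}
Map $[0,n]$ affinely onto $[-1,1]$. Let $J$ go to $x$, and let a complex point $J+\zeta$ go to $\cosh(b+i\theta)$ with $b\ge0$. Bernstein's inequality gives $|P(J+\zeta)|\le\|P\|e^{pb}$. The identity
\[
|\cosh(b+i\theta)-x|^2=(\cos\theta-x\cosh b)^2+(1-x^2)\sinh^2b
\]
gives $pb\le\omega|\zeta|$. Cauchy's estimate on $|\zeta|=l/\omega$, together with $l!\le e\sqrt l\,(l/e)^l$, yields $|P^{(l)}(J)|\le e\sqrt p\,\omega^l\|P\|$ for $l<p$. Now
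\[
S(w)=e^{Jw}\sum_{l<p}P^{(l)}(J)\,\frac1{l!}\frac{d^l}{dw^l}\frac1{1-e^w}.
\]
The function $1/(1-e^w)+1/w$ is analytic for $|w|\le5$. Hence the factor multiplying $P^{(l)}(J)$ is at most $|w|^{-l-1}+C\le C\omega^{-l-1}$ in modulus. Summing over $l$ and using $p^{3/2}/\omega\le n^2$ finishes the proof.
\end{proof}

\begin{proposition}\label{lower}
Let $F$ be admissible, $0<\lambda<1$ and $p=\lfloor\sqrt{2\lambda n\log n}\rfloor$. There is $\nu<1$ such that, for large $n$, some real polynomial of degree at most $n+\lceil n^\nu\rceil$ satisfies \eqref{contact} and has no zeros in $\overline\D$.
\end{proposition}

\begin{proof}
We first solve \eqref{contact} by a zero-free analytic function. We then truncate a power series and repair the conditions at $z=1$ by an exponentially small correction.

Fix $\kappa\in(1,2)$ and $\nu$ with $\kappa\lambda<\nu<1$. Fix $\delta\in(0,1/2)$ so small that $R_0=(\delta(1-\delta))^{-1/2}$ satisfies
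\begin{equation}\label{delta}
\log(1+\kappa/R_0)>\delta R_0 .
\end{equation}
This is possible because the ratio of the two sides tends to $\kappa$ as $\delta\to0$. Put
\[
L=pa=(\kappa\lambda+o(1))\log n,\qquad d=\lceil n^\nu\rceil,\qquad J=\lfloor\delta n\rfloor .
\]
Then $\omega=(R_0+o(1))p/n$ in Lemma~\ref{kernel}, and
\begin{equation}\label{scales}
Le^L=o(d),\qquad dL=o(J),\qquad d\omega=o(p),\qquad da^2=o(1),\qquad \log n=o(p).
\end{equation}

\emph{Step 1: a zero-free analytic solution.} Let $V(z)=(1-z)E_a(z)$. Then $0<1/V(-s)\le e^L$ for $s\ge0$. Define $\varphi$ by
\begin{equation}\label{phi}
\varphi(1)=0,\qquad\varphi'(z)=-\int\frac{1-V(z)/V(-s)}{z+s}\,d\mu(s).
\end{equation}
The singularity of the integrand at $z=-s$ is removable. So $\varphi$ is analytic in $\mathbb C\setminus[e^{2a},\infty)$, and it is real for real $z$. Subtracting \eqref{adm} gives
\begin{equation}\label{psi}
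|\varphi'-F'/F|\le Ce^L|V|\qquad(|1-z|\le1/2).
\end{equation}
In particular $e^\varphi-F=O((1-z)^p)$.

Let $\sigma(\theta)=a/2+\theta^2/L$ and $D=\{\rho e^{i\theta}:|\theta|\le\pi,\ 0\le\rho\le e^{\sigma(\theta)}\}$. We claim that
\begin{equation}\label{phibound}
|\varphi(z)|\le C+CLe^L|1-z|^2\le C+\frac d9|1-z|^2\qquad(z\in D\setminus\D).
\end{equation}
For these $z$ we have $|z|^2-e^{2a}\le C|1-z|^2/L$. So \eqref{E} gives $|E_a|^{-2/p}\ge1-C/p$, and hence $|V|\le C|1-z|$.

If $|z+s|\ge1/L$, the integrand in \eqref{phi} is therefore at most $CLe^L$ in modulus. If $|z+s|<1/L$, the segment from $-s$ to $z$ lies in the left half-plane. There $|V'/V|\le C(1+pa)\le CL$, so the integrand is at most $CL$. Thus $|\varphi'|\le CLe^L$ on $D\setminus\D$.

Now integrate from $1$ along the unit circle and then radially. This path has length at most $C|1-z|$ and stays within distance $|1-z|$ of $1$. The bound on $\varphi'$ proves \eqref{phibound} for $|1-z|>1/2$, and \eqref{psi} proves it for $|1-z|\le1/2$.

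\emph{Step 2: removal of a small factor.} The function $e^\varphi$ may be very small on the unit circle. To compensate, put
\[
\ell(z)=\Big(\frac{2+z}3\Big)^d,\qquad G=\frac{e^\varphi}{\ell}=\sum_{j\ge0}G_jz^j .
\]
We have $|2+z|^2=6+3|z|^2-2|1-z|^2$. This gives $|\ell|\le e^{-d|1-z|^2/9}$ for $|z|=1$, and $|1/\ell|\le e^{4d|1-z|^2}$ for $1\le|z|\le3/2$. Since $G$ has no zeros, \eqref{phibound} and the minimum principle give
\begin{equation}\label{Glow}
|G|\ge c\quad\text{on }\overline\D .
\end{equation}
On $\partial D$ we get $|G|\le Ce^{Cd\theta^2}$. As $dL=o(J)$, it follows that
\begin{equation}\label{Gup}
|G(z)z^{-j}|\le Ce^{-ja/2}\qquad(z\in\partial D,\ j\ge J).
\end{equation}
Since $Ja\ge cp$, Cauchy's formula on $\partial D$ yields
\begin{equation}\label{tail}
\sum_{j\ge J}|G_j|\le e^{-cp}.
\end{equation}

\emph{Step 3: the moments of the tail.} We show that
\begin{equation}\label{moment}
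\Lambda(P):=\sum_{j\ge J}G_jP(j)\quad\text{satisfies}\quad|\Lambda(P)|\le e^{-cp}\|P\|\qquad(\deg P<p).
\end{equation}
Up to a factor of modulus $1/(2\pi)$, $\Lambda(P)$ is the integral of $G(e^{-w})S(w)$ along the curve $w=-\sigma(\theta)-i\theta$, $|\theta|\le\pi$. By Lemma~\ref{kernel} and \eqref{Gup}, the part of the curve with $|w|\ge\omega$ contributes at most $e^{-cp}\|P\|$.

The remaining part is a cross-cut of the disc $|w|<\omega$. Its endpoints have $\re w\le-a/2$ and $\re\tau=-\kappa/4+o(1)$. It divides the disc into a left piece and a right piece, and the right piece contains $0$. On the cross-cut write $G=F/\ell+(G-F/\ell)$. Note that $F/\ell$ is analytic and of size $e^{o(p)}$ for $|w|\le\omega$, by \eqref{scales}.

For the term $F/\ell$, move the path across the left piece onto the circle $|w|=\omega$. There $e^{J\re w}\le e^{-Ja/2}$, so this term contributes at most $e^{-cp}\|P\|$.

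For the term $G-F/\ell$, move the path across the right piece onto the circle. This is allowed because the zero of $G-F/\ell$ at $w=0$ cancels the pole of $S$. On the new path $|\tau|=R_0+o(1)$ and $\xi=\re\tau\ge-\kappa/4+o(1)$. The quantity $|\tau/(\tau+\kappa)|$ increases along rays from $0$ as long as $\re\tau>-\kappa$. So integrating \eqref{psi} along such a ray and using \eqref{Escale} gives
\[
|\varphi-\log F|\le|1+\kappa/\tau|^{-p}e^{o(p)},\qquad\text{where}\quad |1+\kappa/\tau|^2=1+\frac{2\kappa\xi+\kappa^2}{|\tau|^2}\ge1+c .
\]
This bound tends to $0$, so it also holds for $G-F/\ell=(F/\ell)(e^{\varphi-\log F}-1)$. By Lemma~\ref{kernel}, the integrand is at most $\|P\|e^{-p\chi(\xi)+o(p)}$, where
\[
\chi(\xi)=\frac12\log\Big(1+\frac{2\kappa\xi+\kappa^2}{R_0^2}\Big)-\delta\xi .
\]
The function $\chi$ is concave, $\chi(-\kappa/4)>0$, and $\chi(R_0)>0$ by \eqref{delta}. Hence $\chi\ge c$ on the path, which proves \eqref{moment}.

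\emph{Step 4: the polynomial.} Since $p^2/n=O(\log n)$, \eqref{CR} and \eqref{moment} give $|\Lambda(P)|\le e^{-cp}\max_{j=0,\dots,n}|P(j)|$. By the Hahn--Banach theorem there are real $r_0,\dots,r_n$ with
\[
\sum_{j=0}^n|r_j|\le e^{-cp},\qquad\sum_{j=0}^nr_jP(j)=\Lambda(P)\quad(\deg P<p).
\]
Put $W(z)=\sum_{j<J}G_jz^j+\sum_{j\le n}r_jz^j$. The coefficient sequences of $W$ and $G$ have the same moments of orders $0,\dots,p-1$, so $W-G=O((1-z)^p)$. By \eqref{tail}, $|W-G|\le2e^{-cp}$ on $\overline\D$. By \eqref{Glow}, $W$ has no zeros there. The polynomial $\gamma=\ell W$ has all the required properties.
\end{proof}

The two propositions combine into the main result.

\begin{theorem}\label{main}
There are convergent LIL formulas of every degree. The highest degree $p(m)$ of a convergent $m$-step LIL formula, and the least number $m(p)$ of steps of a convergent LIL formula of degree $p$, satisfy
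\[
\lim_{m\to\infty}\frac{p(m)}{\sqrt{2m\log m}}=1,\qquad
\lim_{p\to\infty}\frac{m(p)}{p^2/(4\log p)}=1 .
\]
The same statements hold for the order of BDF-like formulas.
\end{theorem}

\begin{proof}
Use the criterion of Sect.~3.1. Proposition~\ref{upper} with $n=m-1$ bounds $p(m)$ from above. Proposition~\ref{lower} with $n=m-1-\lceil m^\nu\rceil$ bounds it from below. Letting $\lambda\to1$ gives the first limit. The second follows by inversion, since $p(m)$ is nondecreasing.
\end{proof}

\section{The regions of time stability}

The \emph{stability region} of \eqref{lmm} is the set of $\zeta\in\mathbb C$ for which $\alpha-\zeta\beta$ has no zeros in $\D$ and only simple zeros on the unit circle. The formula is \emph{$A(\vartheta)$-stable} if this region contains the sector $|\arg(-\zeta)|<\vartheta$. By Dahlquist's second barrier \cite{D63}, $\vartheta=\pi/2$ is impossible for orders above two. So the observation in \cite{Danca} that the regions contain the whole left half-plane cannot hold for $m\ge3$. Every smaller sector can be reached with longer formulas, at the price of the factor $\sqrt{\log m}$ in Theorem~\ref{main}.

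\begin{theorem}\label{time}
The following statements hold for LIL formulas and for BDF-like formulas.

\emph{(a)} If $m-1\ge4p^2$, there is a convergent $m$-step formula of degree $p$ that is $A(\vartheta)$-stable with $\vartheta=\pi/2-17p^4/(m-1)^2$.

\emph{(b)} There is an absolute constant $C$ such that $p\le C\sqrt m$ for every $m$-step formula of degree $p$ whose stability region contains $(-\infty,0)$.
\end{theorem}

\begin{proof}
(a) We combine Markov's inequality with duality, a device familiar from quadrature on equidistant nodes. Let $n=m-1$ and $\varepsilon=2p^2/n\le1/2$. Let $U$ be either $F-(3-z)/2$ or $B-1$. The expansions of $e^{-y/2}$, $y/(e^y-1)$ and $(2/y)\sinh(y/2)$ show that $U(e^y)=\sum_{l\ge2}U_ly^l$ with $|U_l|\le1/2$.

For $\deg P\le p$, Markov's inequality gives $\|P^{(l)}\|\le\varepsilon^l\|P\|$. In particular $\|P\|\le\frac43\max_{j=0,\dots,n}|P(j)|$. Thus
\[
\Big|\sum_lU_lP^{(l)}(0)\Big|\le\eta\max_{j=0,\dots,n}|P(j)|,\qquad\eta=\tfrac43\varepsilon^2\le\tfrac13 .
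\]
By the Hahn--Banach theorem, this functional equals $\sum_{j\le n}r_jP(j)$ for some real $r_j$ with $\sum|r_j|\le\eta$. Taking monomials for $P$ shows that $\sum r_jz^j=U+O((1-z)^{p+1})$.

We obtain a formula of degree $p$ with $|\gamma-(3-z)/2|\le\eta$ and $|\beta-1|\le\eta$ on $\overline\D$. In the BDF-like case we take $\beta=1$. Neither $\gamma$ nor $\beta$ vanishes on $\overline\D$, so the formula converges. At $z=e^{i\theta}$ the real part of $(1-z)(3-z)/2$ is $(1-\cos\theta)^2\ge0$. Therefore, on $\overline\D\setminus\{1\}$,
\[
|\arg(\alpha/\beta)|\le\frac\pi2+2\arcsin\eta\le\frac\pi2+\pi\eta<\frac\pi2+\frac{17p^4}{n^2},
\]
which proves (a).

(b) Suppose that there is a sequence of such formulas with $p^2/m\to\infty$. Put $n=\max(m,\lceil p^{7/4}\rceil)$, so that $p^2/n\to\infty$ and $p^3/n^2\to0$. Letting $\zeta\to0$ and $\zeta\to-\infty$, Hurwitz's theorem shows that $\gamma$ and $\beta$ have no zeros in $\D$. Thus $\Delta=\alpha/\beta$ is analytic in $\D$ and omits $(-\infty,0]$, so $\re\sqrt\Delta>0$.

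Take $\kappa=1/2$ in Lemma~\ref{rigid}, and define $\Omega$ as in the proof of Proposition~\ref{upper}. On $\Omega_+=\Omega\cap\{\re z>0\}$ put
\[
\Psi=\frac1{1+\sqrt\Delta}-\frac1{1+\sqrt w}.
\]
Then $|\Psi|\le2$ and $|\Psi|\le|\Delta-w|/\re\sqrt w$. Also $\Delta-w=(1-z)(\gamma/\beta-F/B)$. Lemma~\ref{rigid}, applied to $(\gamma,F)$ and to $(\beta,B)$, shows that $\Psi K\to0$ on $\mathcal A$. On the other curved parts of $\partial\Omega_+$ we have $|K|\le1$.

On all the curved parts, \eqref{E} gives $|K(-z)|=\exp O(p^3/n^2)$. On the imaginary axis, $|K(z)|=|K(-z)|$. By the maximum principle, $|\Psi(z)K(z)/K(-z)|\le C$ in $\Omega_+$. Since $pa\to\infty$, formula \eqref{Kreal} gives $\Psi\to0$ on $(0,1)$.

By Montel's theorem, a subsequence of $1/(1+\sqrt\Delta)$ converges to a function analytic in $\D$. On $(0,1)$ this limit equals $1/(1+\sqrt{-\log z})$, which tends to $0$ as $z\to0$ but is not $O(z)$. This is a contradiction.
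\end{proof}

\section{Applications}

\subsection{A convergent LIL formula of degree seven}

By Theorem~\ref{six}, the original formulas stop at degree six. Let
\begin{equation}\label{q9}
q(y)=1+9y+\tfrac{73}2y^2+\tfrac{177}2y^3+\tfrac{1155}8y^4+\tfrac{1371}8y^5+\tfrac{2573}{16}y^6+80y^7+40y^8 .
\end{equation}
Put
\[
\alpha(z)=(1-z)\Big(\frac{1+z}2\Big)^8q\Big(\frac{1-z}{1+z}\Big),
\]
and let $\beta$ be the Taylor polynomial of degree $7$ of $B$ at $z=1$. The polynomial $q$ agrees with $(1+y)^9(1-y^2)^{-1/2}$ through $y^6$. By the Appendix, this is a convergent nine-step LIL formula of degree seven.

\subsection{Shifted methods}

Replace the LIL interval by $[t_k+(\theta-1)h,\,t_k+\theta h]$, with a fixed real $\theta$. Then $F(z)=z^{-\theta}$, and $\mu$ is a point mass $\theta$ at $0$. The choice $\theta=0$ gives the Adams--Moulton methods, which converge with $p=m$ for every $m$. For every other $\theta$, however small, $F$ is admissible. So the highest degree of a convergent formula is asymptotic to $\sqrt{2m\log m}$, with a constant that does not depend on the shift.

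The same law holds for formulas whose left side approximates $h\dot x(t_k+\theta h)$ with fixed $\theta\ge0$, as in the generalized BDF schemes of Huang and Shen \cite{HS}. In that case $F(z)=z^{-\theta}\log z/(z-1)$, which is admissible.

\section{Concluding remarks}

The original LIL formulas converge for exactly the first six step numbers. With longer backward differences every degree $p$ becomes available. Convergence alone costs $(1+o(1))p^2/(4\log p)$ steps, and time stability in a fixed sector costs a number of steps proportional to $p^2$. Backward differentiation formulas obey the same two laws.

The formulas of Proposition~\ref{lower} serve to show that the barrier is sharp. Their coefficients may be very large, and we make no claim about their practical efficiency. The formulas of Theorem~\ref{time}(a) have coefficients close to those of BDF2, uniformly in $p$. The best constant in front of $\sqrt m$ for a given stability angle is not determined here.

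\section*{Appendix}

For an $m$-step LIL formula put $q(y)=(1+y)^{m-1}\gamma\big((1-y)/(1+y)\big)$. Condition \eqref{contact} says that $q$ agrees with $(1+y)^m(1-y^2)^{-1/2}$ through $y^{p-1}$. The disc $\D$ corresponds to $\re y>0$.

The table gives the first column of the Routh array formed from the coefficients of $q$ in ascending order. If all entries are positive, $\gamma$ has no zeros in $\overline\D$. A change of sign means that $\gamma$ has a zero in $\D$. For $m=1$ we have $\gamma=1$. The decimals in the last row are rounded.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{||c|c|l|l||}
\hline\hline
$m$&$p$&coefficients of $q$&first Routh column\\ \hline
2&2&$1,\ 2$&$1,\ 2$\\ \hline
3&3&$1,\ 3,\ \frac72$&$1,\ 3,\ \frac72$\\ \hline
4&4&$1,\ 4,\ \frac{13}2,\ 6$&$1,\ 4,\ 5,\ 6$\\ \hline
5&5&$1,\ 5,\ \frac{21}2,\ \frac{25}2,\ \frac{83}8$&$1,\ 5,\ 8,\ \frac{385}{64},\ \frac{83}8$\\ \hline
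6&6&$1,\ 6,\ \frac{31}2,\ 23,\ \frac{183}8,\ \frac{73}4$&$1,\ 6,\ \frac{35}3,\ \frac{64}5,\ \frac{819}{256},\ \frac{73}4$\\ \hline
7&7&$1,\ 7,\ \frac{43}2,\ \frac{77}2,\ \frac{367}8,\ \frac{329}8,\ \frac{523}{16}$&$1,\ 7,\ 16,\ 21,\ \frac{313}{16},\ -\frac{662277}{80128},\ \frac{523}{16}$\\ \hline
9&7&see \eqref{q9}&$1,\ 9,\ \frac{80}3,\ \frac{231}5,\ 56.01,\ 26.45,\ 42.58,\ 8.66,\ 40$\\ \hline\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ACY} G. Akrivis, M. Chen and F. Yu, The weighted and shifted seven-step BDF method for parabolic equations, arXiv:2405.02872.

\bibitem{CR} D. Coppersmith and T. J. Rivlin, The growth of polynomials bounded at equally spaced points, \emph{SIAM J. Math. Anal.} 23 (1992), 970--983.

\bibitem{Cryer} C. W. Cryer, On the instability of high order backward-difference multistep methods, \emph{BIT} 12 (1972), 17--25.

\bibitem{D56} G. Dahlquist, Convergence and stability in the numerical integration of ordinary differential equations, \emph{Math. Scand.} 4 (1956), 33--53.

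\bibitem{D63} G. Dahlquist, A special stability problem for linear multistep methods, \emph{BIT} 3 (1963), 27--43.

\bibitem{Danca} M.-F. Danca, A multistep algorithm for ODEs, arXiv:1103.1227.

\bibitem{Ferrari} M. Ferrari, Convolution quadrature based on a truncated trapezoidal rule, arXiv:2607.11422.

\bibitem{GS} R. D. Grigorieff and J. Schroll, \"Uber $A(\alpha)$-stabile Verfahren hoher Konsistenzordnung, \emph{Computing} 20 (1978), 343--350.

\bibitem{HW} E. Hairer and G. Wanner, On the instability of the BDF formulas, \emph{SIAM J. Numer. Anal.} 20 (1983), 1206--1209.

\bibitem{HS} F. Huang and J. Shen, On a new class of BDF and IMEX schemes for parabolic type equations, \emph{SIAM J. Numer. Anal.} 62 (2024), 1609--1637.

\bibitem{JLK} T. Jensen, L. L\'oczi and D. I. Ketcheson, Optimized linear multistep methods for stiff problems, arXiv:2610.22685.

\bibitem{LSV} M. Lachance, E. B. Saff and R. S. Varga, Inequalities for polynomials with a prescribed zero, \emph{Math. Z.} 168 (1979), 105--116.

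\bibitem{SC} S. Skelboe and B. Christensen, Backward differentiation formulas with extended regions of absolute stability, \emph{BIT} 21 (1981), 221--231.

\bibitem{Szasz} O. Sz\'asz, On sequences of polynomials and the distribution of their zeros, \emph{Bull. Amer. Math. Soc.} 49 (1943), 377--383.

\end{thebibliography}

\end{document}
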